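\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.25cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\varphi}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Nonexistence of supercritical solitary waves\\ in equations of Whitham type with small surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
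We prove that a class of nonlocal models for gravity-capillary waves has no single-crested solitary wave at any supercritical speed. The amplitude and the surface tension are arbitrary. The class contains the Benjamin equation, its finite-depth version, and Whitham and Boussinesq models with the exact dispersion relation of water waves. For the gravity-capillary Whitham equation itself, with Bond number in an interval $(\tau_0,1/3)$, we rule out supercritical solitary waves of every speed, size and shape. No exponential asymptotics are used. We show instead that the tail of a solitary wave is a positive mixture of Gaussians, and that this property survives as the tail is extended towards the crest. Such mixtures have positive Fourier transforms, so the resonant ripple cannot vanish.
\end{abstract}

\section{Introduction}

This paper is about localized traveling waves of the gravity-capillary Whitham equation
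\begin{equation}\label{whitham}
u_t+(\M_\tau u+u^2)_x=0,\qquad m_\tau(\xi)=\Big((1+\tau\xi^2)\frac{\tanh\xi}{\xi}\Big)^{1/2},
\end{equation}
and of related models. Here $\M_\tau$ is the Fourier multiplier with symbol $m_\tau$, and $\tau>0$ is the Bond number. The profile of a wave of speed $c$ solves an equation of the form
\begin{equation}\label{profile}
p(D)u=f(u),
\end{equation}
with $p=c-m_\tau$ and $f(u)=u^2$ in the case of \eqref{whitham}. By a \emph{solitary wave} we mean a nonzero real solution in $L^2(\R)\cap C_0(\R)$. It is \emph{single-crested} if it is nondecreasing to the left of some point and nonincreasing to the right of it. No symmetry is assumed.

When $\tau<1/3$, long-wave theory predicts a solitary wave of elevation at speeds slightly above $1$. However, every supercritical speed $c>1$ is shared by a linear capillary wave, since $p(k)=0$ for some $k>0$. Johnson \& Wright \cite{JW} and Johnson, Truong \& Wheeler \cite{JTW} constructed \emph{generalized} solitary waves of \eqref{whitham}, which carry ripples of wave number close to $k$ at infinity. The localized waves in \cite{Arn,JTW} are subcritical. The question left open is whether the ripples can ever be absent.

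This is a classical question for the full water wave problem, where generalized solitary waves go back to Beale \cite{Beale} and others. Sun \cite{Sun} excluded true solitary waves of small amplitude for $\tau$ near $1/3$, Lombardi \cite{Lom} proved generic nonexistence near the bifurcation point, and Champneys, Vanden-Broeck \& Lord \cite{CVL} studied the problem numerically. The rigorous results rest on showing that an exponentially small quantity is nonzero, so they apply only in an asymptotic regime. Pohozaev identities need no smallness, but they only exclude speeds well above the critical one. Nor is there a generic reason for nonexistence in the range between. A vanishing ripple is a condition of codimension one, and in some fifth-order models it holds along curves in the parameter plane \cite{CG,TP,BGLP}.

We give a nonperturbative argument, which applies under the following hypothesis.

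\begin{hyp}\label{hyp}
(i) There are $A,k>0$ and a nonzero finite positive measure $\rho$ on $(0,\infty)$, with $\int\mu^{-2}\rho(\mathrm d\mu)<\infty$, such that
\begin{equation}\label{rep}
\frac1{p(\xi)}=\frac A{k^2-\xi^2}+\int\frac{\rho(\mathrm d\mu)}{\mu^2+\xi^2},\qquad \xi\ne\pm k .
\end{equation}
(ii) $f(u)=\sum_{j\ge2}f_ju^j$ is entire and not identically zero, with all $f_j\ge0$.
\end{hyp}

\begin{thm}[Nonexistence of single-crested waves]\label{thm1}
Under Hypothesis \ref{hyp}, equation \eqref{profile} has no single-crested solitary wave.
\end{thm}

In Section \ref{sec-op} we rewrite \eqref{profile} as an integral equation and verify the hypothesis for the models below. Put $K(\xi)=\xi\coth\xi$ and $L=Km_\tau$. Both symbols are $1+O(\xi^2)$.

\begin{cor}\label{cor}
Let $\tau>0$. None of the following equations has a single-crested solitary wave at any speed $c$ in the stated range.
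\begin{itemize}
\item[(i)] The Benjamin equation $u_t+(-|D|u-\tau u_{xx}+u^2)_x=0$ \cite{Ben}, and its finite-depth version \cite{KLPS} with $D\coth(\delta D)-1/\delta$ in place of $|D|$, for $c>0$.
\item[(ii)] The Whitham equation with smoothed nonlinearity, $u_t+(\M_\tau u+L(D)^{-1}u^2)_x=0$, for $c>1$.
\item[(iii)] The full-dispersion Boussinesq equation $u_{tt}=(\M_\tau^2u+K(D)^{-1}u^2)_{xx}$, for $c>1$.
\item[(iv)] The Whitham equation with a local capillary term, $u_t+(\M_0u-\tau u_{xx}+u^2)_x=0$, for $c>1$.
\end{itemize}
\end{cor}

The idea of the proof is as follows. Let $\G_0$ be the cone of positive mixtures of the Gaussians $e^{-tx^2}$ on $x>0$. This cone is preserved by $f$. It is also preserved by the inverse of $k^2+\partial_x^2$ that integrates from $+\infty$, although that inverse does not preserve pointwise positivity. Section \ref{sec-lin} establishes these facts, together with a maximum principle. In Section \ref{sec-slide} we show that $u(a+\cdot)\in\G_0$ for large $a$, and then decrease $a$. As long as the property holds, the equation forces $u'(a)<0$. In Section \ref{sec-single} we show that $a$ would have to reach the crest, which is a contradiction.

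Equation \eqref{whitham} does not satisfy Hypothesis \ref{hyp}: it has a representation \eqref{rep}, but $\rho$ changes sign at $\mu=\tau^{-1/2}$. In Section \ref{sec-whitham} we control the negative part for $\tau$ near $1/3$, and there we need no assumption on the shape of the wave.

\begin{thm}[Nonexistence in the Whitham equation]\label{thm2}
There is $\tau_0<1/3$ such that for $\tau\in(\tau_0,1/3)$ equation \eqref{whitham} has no solitary wave with speed $c>1$.
\end{thm}

\begin{rem}
The assumption on $f$ cannot be weakened to convexity on the range of the wave. The function $Q=\frac32\sech^2(x/2)$ solves
\[(k^2+\partial_x^2)(1-\partial_x^2)Q=(k^2+4)Q^2-\tfrac{10}3Q^3 .\]
This symbol satisfies Hypothesis \ref{hyp}(i), and for $k^2>11$ the nonlinearity is positive, increasing and convex on $(0,3/2]$.
\end{rem}

\begin{rem}
We do not settle \eqref{whitham} for $\tau\le\tau_0$, and we prove nothing about the full water wave problem. Theorem \ref{thm1} does not exclude waves with several crests.
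\end{rem}

The closest earlier work concerns ordinary differential equations. Amick \& McLeod \cite{AM} proved nonexistence for the fifth-order KdV equation by continuing the solution into the complex plane, and Hammersley \& Mazzarino \cite{HM} treated a related third-order equation. We reprove the fifth-order result in the form we need (Proposition \ref{kawahara}) and claim no priority for it. Positivity of Fourier coefficients was studied for Stokes waves by Plotnikov \& Toland \cite{PT}. Moving planes were applied to solitary waves by Craig \& Sternberg \cite{CS}, and to the gravity Whitham equation by Bruell, Ehrnstr\"om \& Pei \cite{BEP}. Both rely on a pointwise maximum principle, which the resonance destroys. The last step of Section \ref{sec-whitham} uses Petviashvili's iteration, as analyzed in \cite{PS}.

\subsubsection*{Notation}
\begin{itemize}
\item[--] For $\p\in C_0[0,\infty)$ let $\p^*(x)=\sup_{y\ge x}|\p(y)|$. The Banach space $X$ consists of those $\p$ for which $\|\p\|=\p^*(0)+\int_0^\infty\p^*$ is finite. If $\p\in X$, then $(1+x)\p^*(x)$ is at most $\|\p\|$ and tends to $0$.
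\item[--] For a function $u$ on $\R$ we write $\check u(x)=u(-x)$, and $u_a(x)=u(a+x)$ for $x\ge0$.
\item[--] $G_\mu(x)=e^{-\mu|x|}/(2\mu)$ is the kernel of $(\mu^2-\partial_x^2)^{-1}$, and $G=\int G_\mu\,\rho(\mathrm d\mu)$.
\item[--] $\Ll\p(\mu)=\int_0^\infty e^{-\mu y}\p(y)\dif y$ and $\E[b](x)=\int b(\mu)e^{-\mu x}\rho(\mathrm d\mu)$ for $x\geq0$. Note that $\|\E[b]\|\le\int|b|(1+\mu^{-1})\,\rho(\mathrm d\mu)$.
\end{itemize}

\section{The operator equation}\label{sec-op}

Recall that a \emph{complete Bernstein function} is a holomorphic function on $\mathbb C\setminus(-\infty,0]$ which is nonnegative on $(0,\infty)$ and has nonnegative imaginary part in the upper half-plane. Equivalently, it has the form $a_0+a_1\sigma+\int\frac{\sigma}{\sigma+t}\,n(\mathrm dt)$ with $a_0,a_1\ge0$ and $n$ a positive measure. The reciprocal of a nonzero such function is a Stieltjes function, that is, it has the form $b_0/\sigma+b_1+\int\frac{\tilde n(\mathrm dt)}{\sigma+t}$ with $b_0,b_1,\tilde n\geq0$. See \cite[Theorems 6.2 and 7.3]{SSV}.

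\begin{lem}\label{bernstein}
Let $\tau>0$, and let $\psi$ be a nonconstant complete Bernstein function with $\psi(0)>0$ and $\psi(\sigma)=o(\sigma)$ as $\sigma\to\infty$. Then $p(\xi)=\psi(\xi^2)-\tau\xi^2$ satisfies Hypothesis \ref{hyp}(i), and $\rho$ has total mass $A-1/\tau$.
\end{lem}

\begin{proof}
By concavity, $\psi(\sigma)-\tau\sigma$ has exactly one positive zero $k^2$. The function
\[
\Psi(\sigma)=\frac{\psi(\sigma)-\tau\sigma}{k^2-\sigma}=\tau-\int\frac{t\,n(\mathrm dt)}{(\sigma+t)(k^2+t)}=\frac{\psi(0)}{k^2}+\int\frac{\sigma}{\sigma+t}\,\frac{n(\mathrm dt)}{k^2+t}
\]
is a nonconstant complete Bernstein function with $\Psi(0)>0$ and $\Psi(\infty)=\tau$. Hence $1/\Psi=1/\tau+\int(\mu^2+\sigma)^{-1}\tilde\rho(\mathrm d\mu)$, where $\tilde\rho\geq0$ is nonzero and $\int\mu^{-2}\tilde\rho(\mathrm d\mu)<\infty$. Divide by $k^2-\sigma$ and use partial fractions. This gives \eqref{rep} with $\rho=\tilde\rho/(k^2+\mu^2)$.
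\end{proof}

As functions of $\sigma=\xi^2$, the symbols $|\xi|$ and $K=1+\sum_{j\geq1} 2\sigma/(\sigma+j^2\pi^2)$ are complete Bernstein functions. So are $L=((1+\tau\sigma)K)^{1/2}$, and $c-K^{-1/2}$ for $c>1$. The profile equations in Corollary \ref{cor} have $f(u)=u^2$ and $p=\psi-\tau\sigma$, with
\[
\psi=c+|\xi|,\quad c+\xi\coth(\delta\xi)-1/\delta,\quad cL-1,\quad c^2K-1,\quad c-K^{-1/2},
\]
respectively. The corollary therefore follows from Theorem \ref{thm1}.

We invert $k^2+\partial_x^2$ from the right. For $\p$ integrable at $+\infty$, let
\[
\Hh\p(x)=\frac1k\int_0^\infty\sin(ks)\,\p(x+s)\dif s,\qquad\text{so that}\qquad(\Hh\p)'(x)=-\int_0^\infty\cos(ks)\,\p(x+s)\dif s .
\]
In the next lemma $\rho$ may be any signed measure with $\int\mu^{-2}|\rho|(\mathrm d\mu)<\infty$.

\begin{lem}\label{integral}
Suppose that \eqref{rep} holds and that $u$ is a solitary wave. Put $g=f(u)$, $h=\Hh g$ and $v_\mu=G_\mu*g$. Then
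\begin{equation}\label{int}
u=A\Hh g+G*g .
\end{equation}
If $f(u)=u^2$ and $u\in H^\infty(\R)$, then also
\begin{gather}
\tfrac23u^3=A(h'^2+k^2h^2)+\int(\mu^2v_\mu^2-v_\mu'^2)\,\rho(\mathrm d\mu),\label{energy}\\
\int_\R(p-3\xi p')\,|\hat u|^2\dif\xi=0.\label{poho}
\end{gather}
\end{lem}

\begin{proof}
We have $g\in L^1\cap C_0$. By \eqref{rep}, the function $y=u-G*g\in L^2\cap C_0$ solves $y''+k^2y=Ag$. The only solution that vanishes at $+\infty$ is $A\Hh g$, which proves \eqref{int}. Both sides of \eqref{energy} vanish at $+\infty$ and have derivative $2gu'$. Integrating \eqref{energy} and using Plancherel's theorem gives
\[\tfrac23\int p\,|\hat u|^2=\int(\xi/p)'\,|\hat g|^2=\int(p-\xi p')\,|\hat u|^2,\]
which is \eqref{poho}.
\end{proof}

Since $\check u$ is also a solitary wave, it satisfies \eqref{int} too. If $g\ge0$, then $|v_\mu'|\le\mu v_\mu$.

\section{The linear operators on the half-line}\label{sec-lin}

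Hypothesis \ref{hyp} is in force in this section and the next two. For $\p$ on $[0,\infty)$, let $\N_\mu\p$ and $\D_\mu\p$ be the restrictions to $x\geq0$ of the convolution of $G_\mu$ with the even and the odd extension of $\p$. Put
\[
\N=A\Hh+\int\N_\mu\,\rho(\mathrm d\mu),\qquad \D=A\Hh+\int\D_\mu\,\rho(\mathrm d\mu).
\]
Then
\begin{equation}\label{ND}
\N\p=\D\p+\E[\mu^{-1}\Ll\p].
\end{equation}
For a function $z$ on $\R$, a comparison of boundary values at $x=0$ gives
\begin{equation}\label{restrict}
(G_\mu*z)_a=\N_\mu z_a-\mu^{-1}(G_\mu*z)'(a)\,e^{-\mu x}=\D_\mu z_a+(G_\mu*z)(a)\,e^{-\mu x}.
\end{equation}

\begin{lem}\label{compact}
For $W\in X$, the operators $\p\mapsto\N(W\p)$ and $T_W\colon\p\mapsto\D(W\p)$ are compact from $L^1(0,\infty)$ to $X$, with norm at most $C\|W\|$.
\end{lem}

\begin{proof}
The kernels of $\N$ and $\D$ are
\[d(x,y)=Ak^{-1}\sin(k(y-x))\mathbf 1_{x<y}+G(x-y)\pm G(x+y).\]
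The function $G$ is continuous, integrable and decreasing in $|x|$. Hence $y\mapsto d(\cdot,y)$ is continuous into $X$, with norm at most $C(1+y)$. It follows that $y\mapsto W(y)d(\cdot,y)$ is continuous into $X$, has norm at most $C\|W\|$, and tends to $0$ at infinity. In particular its range is precompact.
\end{proof}

Thus $\p\mapsto\N f(\p)$ is a $C^1$ map of $X$, with derivative $\N(f'(\p)\,\cdot\,)$.

Let $\G_0$ be the set of finite-valued functions on $(0,\infty)$ of the form $\int_{[0,\infty)} e^{-tx^2}\,n(\mathrm dt)$ with $n$ a positive measure, and let $\G_1=x\G_0$. By Bernstein's theorem, $\p\in\G_0$ if and only if $s\mapsto\p(\sqrt s)$ is completely monotone. Both cones are closed under sums, positive mixtures and pointwise limits. Moreover $\G_0\G_0\subset\G_0$ and $\G_0\G_1\subset\G_1$. If $\p\in\G_0$, then $f(\p),f'(\p)\in\G_0$ and $-\p'\in\G_1$. Exponentials belong to both cones, because
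\begin{equation}\label{exp}
e^{-\mu x}=\int_0^\infty e^{-tx^2}\,\frac{\mu\, e^{-\mu^2/4t}}{\sqrt{4\pi t^3}}\dif t=x\int_0^\infty e^{-tx^2}\,\frac{e^{-\mu^2/4t}}{\sqrt{\pi t}}\dif t .
\end{equation}

\begin{lem}\label{cones}
On bounded integrable functions, $\Hh$ and $\N_\mu$ preserve $\G_0$, while $\Hh$ and $\D_\mu$ preserve $\G_1$. If $\p\in\G_0$ is integrable and nonzero, then
\begin{equation}\label{cos}
-(\Hh\p)'(0)=\int_0^\infty\cos(kx)\,\p(x)\dif x>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma_T(x)=(4\pi T)^{-1/2}e^{-x^2/4T}$. On $x>0$ we have
\[
G_\mu*\Gamma_T=\int_T^\infty e^{-\mu^2(S-T)}\,\Gamma_S\dif S,\qquad \Hh\Gamma_T=\int_0^Te^{-k^2(T-S)}\,\Gamma_S\dif S .
\]
The first formula is standard. For the second, apply $k^2+\partial_x^2$ to the right-hand side. The heat equation gives $\int_0^T\partial_S(e^{-k^2(T-S)}\Gamma_S)\dif S=\Gamma_T$, and both sides vanish at $+\infty$. Differentiating in $x$ gives the same formulas with $-\Gamma'$ in place of $\Gamma$. Now take positive mixtures. Inequality \eqref{cos} holds because Gaussians have positive Fourier transforms.
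\end{proof}

The next result replaces the maximum principle.

\begin{prop}\label{maxpr}
Let $W\in\G_0\cap X$, and let $S=\E[b]\in X$, where $b>0$ $\rho$-almost everywhere. Suppose that $\p\in X$ solves $\p=T_W\p+S$. Then $\p\in\G_1$ if and only if the spectral radius of $T_W$ on $X$ is less than $1$. In that case $\p>0$ on $[0,\infty)$.
\end{prop}

\begin{proof}
The operator $T=T_W$ preserves $\G_1\cap X$, and $S\in\G_1$. If the spectral radius is less than $1$, then $\p=\sum_jT^jS$ lies in $\G_1$, and $\p\ge S>0$.

Conversely, let $\p\in\G_1$. Then $\sum_{j<n}T^jS=\p-T^n\p\le\p$. Hence $0\le T^jS\le\p$ and $T^jS\to0$ pointwise. By \eqref{exp}, $S$ is a mixture of the functions $xe^{-tx^2}$ with a continuous and strictly positive density. Given $\chi\in C_c(0,\infty)$, put $S_\chi=x\int e^{-tx^2}\chi(t)\dif t$. Then $CS\pm S_\chi\in\G_1$ for large $C$, so $|T^jS_\chi|\le CT^jS$. Therefore $T^jS_\chi\to0$ in $L^1$.

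Suppose that the spectral radius is at least $1$. As $T$ is compact, there is a nonzero complex functional $\ell$ on $X$ with $\ell\circ T=\zeta\ell$ and $|\zeta|\ge1$. By Lemma \ref{compact}, $\ell$ is bounded in the $L^1$ norm, so it is given by integration against some $\omega\in L^\infty$. Now $\ell(S_\chi)=\zeta^{-j}\ell(T^jS_\chi)\to0$ for every $\chi$. Thus $\int_0^\infty\omega(x)\,xe^{-tx^2}\dif x=0$ for all $t>0$. Uniqueness of the Laplace transform gives $\omega=0$, a contradiction.
\end{proof}

\section{Sliding the tail}\label{sec-slide}

Let $u$ be a solitary wave with $u_0,\check u_0\in X$, and put
\begin{equation}\label{b}
b_\mu(a)=-v_\mu'(a)=\frac12\int_0^\infty e^{-\mu s}\big(g(a-s)-g(a+s)\big)\dif s .
\end{equation}
This function is bounded and jointly continuous. By \eqref{int} and \eqref{restrict},
\begin{equation}\label{half}
u_a=\N f(u_a)+\E[\mu^{-1}b_\mu(a)].
\end{equation}
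We have $u\in C^1$ and $u'_a\in X$. Indeed, $|(\Hh g)'(x)|\le\int_x^\infty|g|\le Cu_0^*(x)$ for $x\geq0$, while $G'$ and $g$ have integrable symmetric decreasing majorants. Differentiating \eqref{half} gives
\begin{equation}\label{halfd}
-u_a'=T_{f'(u_a)}(-u_a')+\E[b_\mu(a)].
\end{equation}

\begin{prop}\label{slide}
Suppose that $b_\mu(a)>0$ for all $a>q$ and all $\mu\in\supp\rho$. Then $u_a\in\G_0$ and $u'(a)<0$ for all $a\ge q$.
\end{prop}

\begin{proof}
Let $I=\{a>q:u_a\in\G_0\}$. This set is closed in $(q,\infty)$.

\emph{$I$ contains all large $a$.} The map $\p\mapsto\N f(\p)+\E[\mu^{-1}b_\mu(a)]$ preserves $\G_0\cap X$ and fixes $u_a$. For large $a$ the norm $\|u_a\|$ is small, and the map is a contraction of the closed ball with center $u_a$ and radius $\|u_a\|$. The iterates of $0$ lie in $\G_0$ and converge to $u_a$.

\emph{$I$ is open.} The map just used need not be a contraction near the crest, so we modify it. Let $a_0\in I$ and $W=f'(u_{a_0})\in\G_0$. Since $-u'_{a_0}\in\G_1$, equation \eqref{halfd} and Proposition \ref{maxpr} show that $T_W$ has spectral radius less than $1$. For $J=[1/\Lambda,\Lambda]$, define
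\[
\Phi_a(\p)=\N f(\p)+\E\Big[\mu^{-1}\Big(b_\mu(a)+\mathbf 1_J\,\Ll\big(f(u_a)-f(\p)\big)\Big)\Big].
\]
Then $\Phi_a(u_a)=u_a$. By \eqref{ND}, the derivative of $\Phi_a$ at $u_{a_0}$ is
\[\p\mapsto T_W\p+\E[\mu^{-1}\mathbf 1_{J^c}\,\Ll(W\p)].\]
The second term tends to $0$ in operator norm as $\Lambda\to\infty$. Fix $\Lambda$ so that the derivative has spectral radius less than $1$, and choose an equivalent norm on $X$ in which it has norm less than $1$.

Let $B$ be a small closed ball about $u_{a_0}$ in this norm. For $a$ close enough to $a_0$, the map $\Phi_a$ is a contraction of $B$ into itself, and $u_a\in B$. Moreover, $b_\mu(a_0)$ has a positive lower bound on the compact set $J\cap\supp\rho$. So if $B$ and $|a-a_0|$ are small enough, the argument of $\E$ in $\Phi_a(\p)$ is positive on $\supp\rho$ for all $\p\in B$. Hence $\Phi_a$ preserves $B\cap\G_0$. The iterates of $u_{a_0}$ converge to $u_a$, so $a\in I$.

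It follows that $I=(q,\infty)$, and $u_q\in\G_0$ by continuity. By \eqref{half}, $u_a$ is nonzero for $a>q$, and hence also for $a=q$. Differentiating \eqref{half} at $x=0$ and using \eqref{cos}, we find
\[
-u'(a)=A\int_0^\infty\cos(kx)\,f(u_a(x))\dif x+\int b_\mu(a)\,\rho(\mathrm d\mu)>0,\qquad a\ge q.\qedhere
\]
\end{proof}

\section{Nonexistence of single-crested waves}\label{sec-single}

We now prove Theorem \ref{thm1}. Suppose that $u$ is a single-crested solitary wave with its maximum at $0$. Then $u\geq0$, and $g$ is nonincreasing on $[0,\infty)$. Integration by parts gives
\[
\Hh g(x)=-k^{-2}\int_0^\infty(1-\cos ks)\dif_s g(x+s)\in[0,2k^{-2}g(x)],\qquad x\ge0 .
\]
By \eqref{int}, $u$ is positive and integrable on $[0,\infty)$. The same holds for $\check u$, so $u_0,\check u_0\in X$.

\subsection{Symmetric waves}
If $u$ is even, then $g(a-s)\ge g(a+s)$ for $a,s>0$, and equality does not hold for all $s$. Hence $b_\mu(a)>0$ for $a>0$. Proposition \ref{slide} gives $u'(0)<0$, which is impossible at a maximum. By translation, $u$ is not symmetric about any point.

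\subsection{Asymmetric waves}
For $q\ge0$, put
\[w^q(x)=u(2q-x)-u(x),\qquad z^q(x)=g(2q-x)-g(x)=W^q(x)\,w^q(x).\]
Here $W^q$ is a power series in $u(x)$ and $u(2q-x)$, with nonnegative coefficients and no constant term. Thus $W^q_a\in\G_0$ whenever $u_a$ and $\check u_{a-2q}$ lie in $\G_0$. We often omit the superscript. Both $u$ and its reflection solve \eqref{int}, so for $a>q$ formula \eqref{restrict} gives
\begin{equation}\label{w}
w_a=T_{W_a}w_a+\E[e_\mu],\qquad e_\mu=\int_q^\infty\big(G_\mu(a-y)-G_\mu(a+y-2q)\big)\,z(y)\dif y .
\end{equation}
The kernel in the last integral is positive. Call $q$ \emph{admissible} if $w^q\ge0$ on $[q,\infty)$. Since $w^q\not\equiv0$, an admissible $q$ has $b_\mu(q)>0$ for all $\mu$, by \eqref{b}, and $e_\mu>0$ for all $a>q$.

\emph{Step 1: there is $R>0$ such that every $q\ge0$ with $w^q\ge0$ on $[q,2q+R]$ is admissible.} For $a>0$, splitting \eqref{b} at $s=a$ and using the monotonicity of $g$ gives
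\[2b_\mu(a)\ge e^{-\mu a}\Big(\int_0^ag-\int_a^\infty g\Big).\]
This is positive for large $a$. By Proposition \ref{slide} applied to $u$ and $\check u$, we can choose $R$ such that $u_a$ and $\check u_a$ lie in $\G_0$ and have small norm for $a\ge R$. Take $a=2q+R$ in \eqref{w}, so that $W_a$ lies in $\G_0$ and is small. The part of $e_\mu$ that comes from $y\le a$ is a number $e_\mu^0\ge0$. Therefore
\[
w_a=T'w_a+\E[e^0_\mu],\qquad T'\p=T_{W_a}\p+\E\Big[\frac{1-e^{-2\mu(a-q)}}{2\mu}\,\Ll(W_a\p)\Big].
\]
The operator $T'$ preserves $\G_1\cap X$. Its norm is at most $C\|W_a\|$, which is less than $1$ if $R$ is large, uniformly in $q$. The Neumann series gives $w_a\ge0$.

\emph{Step 2: the critical positions.} If $q$ is so large that $u(q)\le u(-R)$, then for $x\in[q,2q+R]$ we have $u(2q-x)\ge u(q)\ge u(x)$. So all large $q$ are admissible. Let $q_+$ be the least $q\ge0$ such that every $q'\ge q$ is admissible. By Proposition \ref{slide},
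\[u_a\in\G_0\quad\text{and}\quad u'(a)<0\qquad\text{for all }a\ge q_+ .\]
In particular $q_+>0$. The same construction for $\check u$ gives $q_-<0$ with $\check u_a\in\G_0$ for $a\ge-q_-$.

\emph{Step 3: $w^{q_+}>0$ on $[2q_+-q_-,\infty)$.} Let $q=q_+$. For $a\geq 2q_+-q_-$ we have $W_a\in\G_0$ and $e_\mu>0$, so Proposition \ref{maxpr} applies to \eqref{w}. The set of such $a$ with $w_a\in\G_1$ is closed. It coincides with the set where $T_{W_a}$ has spectral radius less than $1$, which is relatively open and contains all large $a$. So it is the whole half-line, and $w(a)>0$ there.

\emph{Step 4: conclusion.} Suppose that $w^{q_+}>0$ on $(q_+,\infty)$. Its derivative at $q_+$ is $-2u'(q_+)>0$. Hence $w^q\ge0$ on $[q,2q+R]$ for all $q$ close to $q_+$. By Step 1 these $q$ are admissible, contrary to the choice of $q_+$.

By Step 3, therefore, $w^{q_+}$ vanishes at some $x_1\in(q_+,2q_+-q_-)$. The point $x_2=2q_+-x_1$ lies in $(q_-,q_+)$, and $u(x_2)=u(x_1)<u(q_+)$. As $u$ is single-crested, $u(x_2)\ge\min\{u(q_-),u(q_+)\}$. Thus $u(q_-)<u(q_+)$. The same argument for $\check u$ gives $u(q_+)<u(q_-)$. This contradiction proves Theorem \ref{thm1}. \qed

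\section{Nonexistence in the gravity-capillary Whitham equation}\label{sec-whitham}

We prove Theorem \ref{thm2} by contradiction. After rescaling, a sequence of solitary waves with $\tau\to1/3$ converges either to a solitary wave of the fifth-order KdV equation or to the KdV soliton. We exclude both possibilities with the cone $\G_0$.

\subsection{The fifth-order KdV equation}
The following lemma uses the energy identity \eqref{energy} to exclude troughs.

\begin{lem}\label{valley}
Let $U\in C_0(\R)$ be nonzero and put $V=G_1*U^2$. Suppose that
\begin{equation}\label{system}
U=\alpha H+V+E,\qquad \tfrac23U^3=\alpha(H'^2+\kappa^2H^2)+V^2-V'^2+Z,
\end{equation}
where $0<\alpha\le2$, $\kappa\ge1$, $|E|\le V/20$ and $|Z|\le V^2/20$. Then $V$ has exactly one critical point.
\end{lem}

\begin{proof}
Suppose that $V'=0$ and $V''=V-U^2\ge0$ at some point. There $U>0$ by \eqref{system}, and
\[
\alpha H^2+\tfrac{19}{20}V^2\le\tfrac23U^3\le\tfrac23VU\le\tfrac23\alpha HV+\tfrac7{10}V^2\le\alpha H^2+\big(\tfrac29+\tfrac7{10}\big)V^2 .
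\]
This is impossible since $V>0$. So every critical point of $V$ is a strict local maximum. As $V$ vanishes at infinity, there is exactly one.
\end{proof}

\begin{prop}\label{kawahara}
For $c>0$ and $\beta\in\R$, the equation $u''''+\beta u''-cu+u^2=0$ has no solitary wave.
\end{prop}

\begin{proof}
Here $p=c+\beta\xi^2-\xi^4=(k^2-\xi^2)(\lambda^2+\xi^2)$, with $k^2-\lambda^2=\beta$. Hypothesis \ref{hyp} holds with $A=(k^2+\lambda^2)^{-1}$ and $\rho=A\delta_\lambda$. A solitary wave lies in $H^\infty$, and \eqref{poho} reads $\int(c-5\beta\xi^2+11\xi^4)|\hat u|^2=0$. Thus $\beta>0$ and $\kappa=k/\lambda>1$.

For $U(x)=A\lambda^{-2}u(x/\lambda)$, equations \eqref{int} and \eqref{energy} become \eqref{system} with $\alpha=1$ and $E=Z=0$. By Lemma \ref{valley} we may assume that $xV'(x)<0$ for $x\ne0$. Since $H^2\le\frac23U^3$, we have $|U|\le2V$ for large $|x|$. As $V$ is integrable and monotone on each half-line, $u_0,\check u_0\in X$. Proposition \ref{slide} with $q=0$ now applies to both $u$ and $\check u$. It gives $u'(0)<0$ and $u'(0)>0$.
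\end{proof}

\subsection{The rescaled equation}
Suppose that $\tau_n\uparrow1/3$ and $c_n>1$, and that $u_n$ is a solitary wave of \eqref{whitham} with these parameters. We omit the index $n$ and take it to be large. Constants $C$ do not depend on $n$. Since $m_\tau$ is elliptic of order $1/2$ and $H^s\cap L^\infty$ is an algebra, $u\in H^\infty$.

Write $\sigma=\xi^2$ and $p_0(\sigma)=L(c-m_\tau)=cL-1-\tau\sigma$. By Lemma \ref{bernstein}, $1/p_0$ has a representation \eqref{rep} with data $A_0,k,\rho_0$, and $\rho_0$ has mass $A_0-1/\tau$. Since $cL/p_0=1+(1+\tau\sigma)/p_0$, the symbol $p=c-m_\tau$ also satisfies \eqref{rep}, with
\begin{equation}\label{signed}
A=(1+\tau k^2)A_0/c,\qquad\rho=(1-\tau\mu^2)\rho_0/c .
\end{equation}
So Lemma \ref{integral} applies. By \eqref{poho} and Lemma \ref{symbol} in the appendix,
\begin{equation}\label{speed}
0<c-1\le C(1/3-\tau)^2 .
\end{equation}

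At $(\tau,c)=(1/3,1)$ we have $p_0=-\sigma^2/90+O(\sigma^3)$. By Rouch\'e's theorem, $p_0$ has exactly two zeros in a fixed small disc $|\sigma|\le\mu_0^2$, and they tend to $0$. As $p_0(0)>0>p_0(\pm\mu_0^2)$, they are $k^2$ and some $-\lambda^2<0$. Thus in this disc
\[B(\sigma)\,p_0(\sigma)=(k^2-\sigma)(\lambda^2+\sigma),\]
where $B$ is holomorphic and uniformly bounded, and $B(0)\to90$. Differentiating at $0$ gives $k^2-\lambda^2=B'(0)(c-1)+B(0)p_0'(0)$. Since $p_0'(0)\ge(1/3-\tau)/2$, estimate \eqref{speed} shows that $\lambda<k$.

By Stieltjes inversion, $\rho_0=r_0\delta_\lambda+\rho_1$ with $\rho_1$ supported in $[\mu_0,\infty)$. The residues are
\[A_0=\frac{B(k^2)}{k^2+\lambda^2},\qquad r_0=\frac{B(-\lambda^2)}{k^2+\lambda^2}.\]
Hence $\rho_1$ has mass $A_0-r_0-1/\tau\le C$. As $\sigma\to\infty$ we have, uniformly in $n$,
\[
\int\frac{\mu^2\rho_1(\mathrm d\mu)}{\mu^2+\sigma}=-\frac{cL-1}{\tau p_0}+\frac{A_0k^2}{k^2-\sigma}-\frac{r_0\lambda^2}{\lambda^2+\sigma}=O(\sigma^{-1/4}).
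\]
Therefore $\rho_1([N,\infty))\le CN^{-1/2}$. By \eqref{signed}, $\rho$ consists of an atom at $\lambda$, of mass $r$, and a signed measure on $[\mu_0,\infty)$ whose variation on $(0,N]$ is at most $CN^{3/2}$. Here $r$ is comparable to $k^{-2}$, and $A/r\to1$.

Put $U(x)=r\lambda^{-2}u(x/\lambda)$, $\kappa=k/\lambda>1$ and $\alpha=A/r$. From now on $\Hh$ has wave number $\kappa$. Equations \eqref{int} and \eqref{energy} become \eqref{system}, with
\[
H=\Hh U^2,\quad V_\mu=G_\mu*U^2,\quad V=V_1,\quad E=\int V_\mu\,\nu(\mathrm d\mu),\quad Z=\int(\mu^2V_\mu^2-V_\mu'^2)\,\nu(\mathrm d\mu).
\]
The signed measure $\nu$ is supported in $\mu\ge\mu_0/\lambda\geq3$. It satisfies $|\nu|((0,N])\le Cr^{-1}(\lambda N)^{3/2}$, and hence $\int\mu^{-2}|\nu|(\mathrm d\mu)\le C\lambda^2/r$. So there is $\eta=\eta_n\to0$ such that
\begin{equation}\label{nu}
|\nu|((0,N])\le\eta N^{3/2}\quad\text{for all }N,\qquad\kappa^2\int\mu^{-2}|\nu|(\mathrm d\mu)\le\eta .
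\end{equation}

\subsection{A priori bounds}

\begin{lem}\label{apriori}
We have $V\le C$, $U^2\le CV$, $|E|\le C\eta V$ and $|Z|\le C\eta V^2$.
\end{lem}

\begin{proof}
We use the inequalities $|V'|\le V$, $V_\mu\le V/\mu$ and $G_\mu*V\le V/(\mu^2-1)$ for $\mu>1$. The last one follows from $G_\mu*G_1=(G_1-G_\mu)/(\mu^2-1)$.

Convolve the first equation in \eqref{system} with $G_1$. We have $G_1*U\le V^{1/2}$ by Jensen's inequality, and
\[G_1*H=\frac{H+V}{\kappa^2+1},\qquad G_1*V\ge\frac V2,\qquad|G_1*E|\le2\eta V .\]
So $V^{1/2}\ge V/4$, that is $V\le16$, wherever $H\ge0$. Every closed interval of length $\pi$ contains such a point, because
\[H(x)+H(x+\pi/\kappa)=\kappa^{-1}\int_0^{\pi/\kappa}\sin(\kappa s)\,U(x+s)^2\dif s\ge0 .\]
Hence $V\le16e^\pi$.

Let $\delta>0$ and $\Theta=\sup U^2/(V+\delta)<\infty$. Then $V_\mu\le\min\{2\Theta(V+\delta)\mu^{-2},\,V\mu^{-1}\}$. Split the integral defining $E$ where these two bounds agree, and use \eqref{nu}. This gives
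\[E^2\le C\eta^2\Theta(V+\delta)V\le C\eta^2\Theta(V+\delta).\]
On $[x,x+1]$, the function $H$ differs by at most $\int_x^{x+1}U^2\le CV(x)$ from the solution of $y''+\kappa^2y=0$ with the same Cauchy data at $x$. Since $\kappa\ge1$, we have $y(x)^2\le C\int_x^{x+1}y^2$. Using $\alpha H=U-V-E$, we obtain
\[
H(x)^2\le CV(x)^2+C\int_x^{x+1}(U^2+V^2+E^2)\le CV(x)+C\eta^2\Theta(V(x)+\delta).
\]
The same bound follows for $U(x)^2$. Thus $\Theta\le C+C\eta^2\Theta$, and so $\Theta\le C$. Letting $\delta\to0$ gives $U^2\le CV$. Consequently $V_\mu\le C\mu^{-2}V$, and the bounds on $E$ and $Z$ follow from \eqref{nu}.
\end{proof}

By Lemma \ref{valley} we may translate so that $0$ is the only critical point of $V$. From \eqref{system},
\begin{equation}\label{Hbound}
H'^2+\kappa^2H^2\le C|U|^3+C\eta V^2 .
\end{equation}
With $M=\|U\|_\infty$, this gives $M\le C(M^{3/2}+M^2)$. Hence $V(0)\ge M^2/C\ge1/C$.

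\begin{lem}\label{limit}
We have $\kappa\to\infty$. Moreover $U_0\to Q$ and $\check U_0\to Q$ in $X$, where $Q=\frac32\sech^2(x/2)$.
\end{lem}

\begin{proof}
Suppose that $\kappa$ has a finite limit along a subsequence. Then $H$ and $V$ converge in $C^2_{\rm loc}$ along a further subsequence. We denote the limits by the same letters. They satisfy
\[H''+\kappa^2H=V-V''=U^2\]
and \eqref{system} with $\alpha=1$ and $E=Z=0$. The function $V$ is nonzero, and it is monotone on each half-line.

All derivatives of $H$ and $V$ are bounded, so $V',V''\to0$ at $\pm\infty$. Therefore $U^2$, $U$ and $H$ have limits there, and $H',H''\to0$. If $U_\pm$ is the limit of $U$, then $U_\pm=(1+\kappa^{-2})U_\pm^2$. On the other hand, \eqref{system} gives $\frac23U_\pm^3=(1+\kappa^{-2})U_\pm^4$. So $U_\pm=0$. For large $|x|$ we then have $|U|\le2V$ and $V''\ge V/4$, so $U$ decays exponentially. But $(\kappa^2+\partial_x^2)(1-\partial_x^2)U=(\kappa^2+1)U^2$, contrary to Proposition \ref{kawahara}.

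Thus $\kappa\to\infty$. By \eqref{Hbound}, $|H|\le C(|U|+V)/\kappa$, so $|U-V|\le o(1)V$ uniformly. Any local limit of $V$ is a nonnegative solution of $V''=V-V^2$ with $V'(0)=0$. By \eqref{system} at $x=0$, it has $V(0)\ge3/2$. The only such solution is $Q$. Since $V$ is monotone on each half-line, the convergence is uniform, and $V''\ge V/4$ outside a fixed interval. Hence $|U|\le Ce^{-|x|/2}$, and the convergence holds in $X$.
\end{proof}

\subsection{The KdV limit}
Define
\[\N^n=\alpha\Hh+\N_1+\int\N_\mu\,\nu(\mathrm d\mu),\qquad\D^n=\alpha\Hh+\D_1+\int\D_\mu\,\nu(\mathrm d\mu).\]
We have $|\Hh(\p\psi)|\le\kappa^{-1}\p^*\|\psi\|_{L^1}$, and $\N_\mu$ and $\D_\mu$ have norm at most $\mu^{-2}$ on $X$. Hence the bilinear maps $\N^n(\p\psi)$ and $\D^n(\p\psi)$ on $X$ converge in norm to $\N_1(\p\psi)$ and $\D_1(\p\psi)$.

We first show that $U$ is even. Put $w=\check U_0-U_0$ and $W=\check U_0+U_0$. Then $w=\D^n(Ww)$ and $\Ll(Ww)(1)=-2V'(0)=0$. Consider the limiting operator
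\[\p\mapsto\big(\p-\D_1(2Q\p),\ \Ll(2Q\p)(1)\big),\qquad X\to X\times\R .\]
It is injective, because a null vector solves $\p''=\p-2Q\p$ with $\p(0)=\p'(0)=0$. As $\D_1(2Q\,\cdot)$ is compact, the operator is bounded below, and so are its small perturbations. Hence $w=0$ for large $n$.

Consequently $U_0=\N^n(U_0^2)$ and $H'(0)=0$. By \eqref{cos}, the proof of Theorem \ref{thm2} will be complete once we show that $U_0\in\G_0$. The operator $\N^n$ need not preserve $\G_0$, so we use a smaller cone. Write $\p\preceq\psi$ if $\psi-\p\in\G_0$. Let $\mathcal C$ be the set of $\p\in X$ such that $\zeta\preceq\p\preceq3\zeta$ for some $\zeta\in C^2[0,\infty)$ with $\zeta$ and $\zeta-\zeta''$ in $\G_0\cap X$.

\begin{lem}\label{smallcone}
For large $n$, the map $\p\mapsto\N^n(\p^2)$ preserves $\mathcal C$.
\end{lem}

\begin{proof}
Let $\p$ and $\zeta$ be as in the definition, and put $\gamma=\zeta^2$. Then $\gamma\preceq\p^2\preceq9\gamma$. We have
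\[
4\gamma-\gamma''=2\zeta(\zeta-\zeta'')+2(\zeta^2-\zeta'^2),\qquad\zeta^2-\zeta'^2=2\int_x^\infty(-\zeta')(\zeta-\zeta'')\dif y .
\]
The integrand lies in $\G_1$, so the integral lies in $\G_0$. Thus $4\gamma-\gamma''\in\G_0$. Now apply Lemma \ref{cones} in the identities
\[
\Hh(4\gamma-\gamma'')=(\kappa^2+4)\Hh\gamma-\gamma,\qquad\N_\mu(\mu^2\gamma-\gamma'')=\gamma+\mu^{-1}\gamma'(0)e^{-\mu x}.
\]
Since $\gamma'(0)\le0$, they give $\gamma\preceq5\kappa^2\Hh\gamma$ and $(\mu^2-4)\N_\mu\gamma\preceq\gamma$. For $\mu\ge3$ it follows that
\[0\preceq\N_\mu(\p^2)\preceq90\,\kappa^2\mu^{-2}\,\Hh(\p^2).\]

Put $\zeta_1=(\Hh+\N_1)(\p^2)$. Then $\zeta_1$ and $\zeta_1-\zeta_1''=(1+\kappa^2)\Hh(\p^2)$ lie in $\G_0\cap X$. By \eqref{nu},
\[\pm\big(\N^n(\p^2)-\zeta_1\big)\preceq(|\alpha-1|+90\eta)\,\zeta_1\preceq\tfrac12\zeta_1\]
for large $n$. So $\N^n(\p^2)\in\mathcal C$, with $\zeta_1/2$ in the role of $\zeta$.
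\end{proof}

The product formula $\sech^2(x/2)=\prod_{j\ge0}\big(1+x^2/((2j+1)\pi)^2\big)^{-2}$ shows that $Q\in\G_0$. Since $Q-Q''=Q^2$, we have $Q\in\mathcal C$. Put $\ell(\p)=\int_0^\infty Q^2\p$, and for $\p$ near $Q$ define
\[
\Phi_n(\p)=\Big(\frac{\ell(U_0)}{\ell(\p)}\Big)^2\N^n(\p^2).
\]
This map fixes $U_0$ and preserves $\mathcal C$. Near $Q$ it converges in $C^1$ to a map which fixes $Q$ and whose derivative there is
\[\p\mapsto\N_1(2Q\p)-2Q\,\ell(\p)/\ell(Q).\]
This operator is compact, and its range lies in $\ker\ell$. An eigenvalue $\theta\ne0$ therefore corresponds to an even decaying solution of $-\p''+\p=(2/\theta)Q\p$ which is not a multiple of $Q$. The eigenvalues $2/\theta$ of this Sturm--Liouville problem on $\R$ are real and simple. The first two are $1$ and $2$, with eigenfunctions $Q$ and $Q'$. Since $Q'$ is odd, $0<\theta<1$.

So the derivative has spectral radius less than $1$. In an equivalent norm, $\Phi_n$ is then a contraction of a fixed closed ball about $Q$ for all large $n$, and this ball contains $U_0$. The iterates of $Q$ lie in $\mathcal C\subset\G_0$ and converge to $U_0$. Hence $U_0\in\G_0$, and Theorem \ref{thm2} follows. \qed

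\appendix
\section{An inequality for the symbol}

\begin{lem}\label{symbol}
For $5/16\le\tau\le1/3$ and all $\xi\in\R$, we have $m_\tau-3\xi m_\tau'\le1+C(1/3-\tau)^2$.
\end{lem}

\begin{proof}
Put $\sigma=\xi^2$ and $d=\xi m_\tau'/m_\tau$, so that the left-hand side is $m_\tau(1-3d)$. Then
\[2d=\frac{\tau\sigma-1}{\tau\sigma+1}+K-\frac\sigma K,\qquad K-\frac\sigma K=\frac{2\xi}{\sinh2\xi}>0 .\]
For $\sigma\ge16$ we get $d\ge1/3$, and there is nothing to prove.

Let $\tau=1/3$ and $0<\sigma\le16$. Lambert's continued fraction gives $K\ge(15+6\sigma)/(15+\sigma)$, and hence $m_\tau^2-1\le\sigma^2/(45+18\sigma)$. We claim that $6d\ge\sigma^2/(45+18\sigma)$. For $4\le\sigma\le16$ we have $6d\ge3(\sigma-3)/(\sigma+3)\ge\sigma/18$, by concavity and the endpoint values. For $\sigma\le4$, the lower bound on $K$ gives
\[
6d\ge\frac{\sigma^2}{5+2\sigma}\Big(5-\frac{2(5+2\sigma)}{3+\sigma}-\frac{5+2\sigma}{15+\sigma}\Big)\ge\frac{\sigma^2}{5+2\sigma}\Big(5-\frac{26}7-\frac{13}{19}\Big)\ge\frac{\sigma^2}{9(5+2\sigma)} .
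\]
This proves the claim. Thus $d>0$ and $\log m_\tau\le(m_\tau^2-1)/2\le3d$, so that $m_\tau(1-3d)<m_\tau e^{-3d}\le1$.

Near $\sigma=0$ we have $m_{1/3}-3\xi m'_{1/3}=1-11\sigma^2/90+O(\sigma^3)$. So this function is at most $1-c_0\sigma^2$ on $[0,16]$, for some $c_0>0$. The $\tau$-derivative of $m_\tau-3\xi m_\tau'$ is $O(\sigma)$ there. Hence $m_\tau-3\xi m_\tau'\le1-c_0\sigma^2+C(1/3-\tau)\sigma$ on $[0,16]$, and the lemma follows.
\end{proof}

\end{document}
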